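# One homotopy for the four Poincaré lemmas on formal manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Sun and Wang proved Poincaré's lemma, in the form of strong exactness, for four de Rham complexes on a formal manifold. Their proof goes through kernel theorems for products of formal manifolds. We give a short direct proof: one explicit operator and its transposes contract all four complexes. For densities and generalized functions, it also weakens the hypothesis on the underlying manifold from "$\mathbb R^n$" to "contractible".

## 1. The theorem

Functions and forms are complex valued. Manifolds are smooth, Hausdorff and paracompact. Duals carry the strong topology.

### The four complexes

Let $N$ be a connected manifold. The formal manifold $N^{(k)}$ has function algebra $C^\infty(N)[[y_1,\dots,y_k]]$. Its $r$-forms are the formal series
$$
\sum_{\alpha\in\mathbb N^k,\ J\subset\{1,\dots,k\}} y^\alpha\,dy_J\wedge\omega_{\alpha,J},
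\qquad \omega_{\alpha,J}\in\Omega^{r-|J|}(N).
$$
Give such a term the *weight* $|\alpha|+|J|$. The differential $d$ preserves weight. The $r$-forms of weight $w$ are the sections of a vector bundle $V^r_w$ of finite rank on $N$.

For a vector bundle $V$, let $\Gamma(V)$ be the Fréchet space of smooth sections. Let $\mathcal D(V)$ be the space of compactly supported smooth $V^*$-valued densities, with its usual inductive limit topology. Integration gives an inclusion $\mathcal D(V)\subset\Gamma(V)'$. Put
$$
A^r=\prod_{w\ge0}\Gamma(V^r_w),\qquad D_r=\bigoplus_{w\ge0}\mathcal D(V^r_w)\subset (A^r)',
$$
with the product and locally convex direct sum topologies. Augment by $A^{-1}=D_{-1}=\mathbb C$, in weight $0$, where $d:A^{-1}\to A^0$ is the inclusion of constants.

Call a continuous linear map $T:A^r\to A^q$ *regular* if its transpose ${}^tT$ restricts to a continuous map $D_q\to D_r$. By integration by parts, $d$ is regular. Thus $d$ and its transposes define four augmented complexes:

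| Complex | Coefficients |
|---|---|
| $A$ | formal functions |
| $A'$ | compactly supported formal distributions |
| $D$ | compactly supported formal densities |
| $D'$ | formal generalized functions |

For a quasi-complete locally convex space $E$, their $E$-valued versions are the quasi-completed projective and inductive tensor products
$$
A\,\widetilde\otimes_\pi E,\qquad A'\,\widetilde\otimes_{\mathrm i}E,\qquad
D\,\widetilde\otimes_{\mathrm i}E,\qquad D'\,\widetilde\otimes_\pi E. \tag{1}
$$
Section 3 checks from the definitions that these are the complexes of [CSW].

A complex is *strongly exact* if it is exact and each differential $\delta$ satisfies $\delta\beta\delta=\delta$ for some continuous linear map $\beta$.

**Theorem 1.** *Let $N$ be any contractible manifold and let $k\ge0$. There are regular maps $H:A^r\to A^{r-1}$ with*
$$
dH+Hd=1. \tag{2}
$$
*Consequently $A$, $A'$, $D$, $D'$ and the four complexes (1) are strongly exact. Their augmentations and coaugmentations are topological homotopy equivalences.*

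### Previous work

Chen, Sun and Wang proved these consequences for $A$ and $A'$ when $N$ is contractible, and for $D$ and $D'$ when $N=\mathbb R^n$. These are Theorems 1.2 and 1.3 of [CSW], with the $E$-valued versions in Section 4 there. They first prove a product theorem for each complex, using the Schwartz kernel theorem, nuclearity, and inductive limits of completed tensor products. They then tensor together separate Poincaré lemmas for $N$, for compact supports on $\mathbb R$, and for one formal variable. I know of no other proof in the literature for $k>0$.

For $k=0$ and $N=\mathbb R^n$ there are two classical methods. One integrates out the variables one at a time [BT, §4]. The other averages Poincaré's homotopy over its centre, following Bogovskiĭ [B] and Iwaniec–Lutoborski [IL]. The transpose of the averaged operator preserves test forms. Costabel and McIntosh [CM, §3] deduce this from pseudodifferential estimates; see also [MMM]. Averages over more general homotopies and curves appear in [Nü] and [IMOT].

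### What is new

We take the averaging idea from these works and apply it to a contraction that is a *submersion at every time*, jointly in the point and the averaging parameter. Regularity is then Fubini's theorem. The standard perturbation from transversality theory [GP, Ch. 2, §3] gives such a contraction on every contractible manifold. The classical Euler homotopy handles all the formal variables at once.

The proof uses no kernel theorem, nuclearity, singular integral estimate or induction on dimension, and it assumes no form of Poincaré's lemma. It proves both theorems of [CSW] together. It also extends the second to manifolds such as the Whitehead manifold and exotic $\mathbb R^4$'s.

## 2. Proof of Theorem 1

Since $A$ is the product of its weight components and $D$ is the direct sum of its own, it suffices to construct a regular $H$ in each weight.

### Step 1. Positive weight

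Let $\iota$ be contraction with the Euler field $\sum_j y_j\partial_{y_j}$. The derivation $d\iota+\iota d$ kills $\Omega(N)$ and fixes each $y_j$ and $dy_j$. Hence it acts in weight $w$ as multiplication by $w$. For $w>0$ put
$$
H=\iota/w .
$$
This satisfies (2). It is a bundle map $V^r_w\to V^{r-1}_w$, so it is regular.

It remains to treat weight $0$, which is the augmented de Rham complex of $N$.

### Step 2. A contraction by submersions

We need two smooth maps:

- $f:\mathbb R\times N\to N$, with $f(0,x)=x$ and $f(1,x)=p$ for a fixed point $p$;
- $\sigma:N\times\mathbb R^m\to N$, with $\sigma(x,0)=x$ and each $\sigma(x,\cdot)$ a submersion.

The map $f$ exists because homotopic smooth maps are smoothly homotopic [L, Ch. 6]. For $\sigma$, embed $N$ in some $\mathbb R^m$ and take a tubular neighbourhood $U$, whose retraction $\rho:U\to N$ is a submersion [L, Ch. 6]. Choose a smooth $\epsilon>0$ on $N$ such that $U$ contains the ball of radius $\epsilon(x)$ about each $x$. Put
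$$
\sigma(x,s)=\rho\Big(x+\epsilon(x)\,s\big/\sqrt{1+|s|^2}\Big).
$$

Now define
$$
F(t,x,s)=\sigma\big(f(t,x),\,ts\big).
$$
Then $F(0,x,s)=x$, and $F(1,x,s)=\sigma(p,s)$ does not depend on $x$. Moreover,
$$
(x,s)\longmapsto F(t,x,s)\quad\text{is a submersion for every }t. \tag{3}
$$
Indeed, it is a submersion in $x$ when $t=0$, and in $s$ when $t\neq0$.

### Step 3. The homotopy in weight zero

For $\omega\in\Omega^r(N)$ and fixed $s$, write
$$
F(\cdot,\cdot,s)^*\omega=a_\omega+dt\wedge b_\omega ,
$$
where $a_\omega$ and $b_\omega$ are forms on $N$ depending on $(t,s)$. Pullback commutes with $d$, so comparing the $dt$ terms gives
$$
d\,b_\omega+b_{d\omega}=\partial_t a_\omega . \tag{4}
$$
Fix $\theta\in C_c^\infty(\mathbb R^m)$ with $\int\theta=1$, and put
$$
H\omega=
\begin{cases}
\displaystyle-\int_0^1\!\!\int\theta(s)\,b_\omega\,ds\,dt, & r\ge1,\\[3mm]
\displaystyle\int\theta(s)\,\omega(\sigma(p,s))\,ds\ \in A^{-1}, & r=0.
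\end{cases}
$$
Differentiation under the integral shows that $H$ is continuous.

At $t=0$ we have $a_\omega=\omega$. At $t=1$ we have $a_\omega=0$ if $r\ge1$, and $a_\omega=\omega(\sigma(p,s))$ if $r=0$. Integrating (4) against $-\theta(s)\,ds\,dt$ therefore gives (2) in every degree $r\ge0$. In degree $-1$, (2) says that $\int\theta=1$.

### Step 4. Regularity

Let $r\ge1$. Fix a compact set $K\subset N$, and let $\tau\in\mathcal D(V_0^{r-1})$ be supported in $K$. Then $\langle\tau,H\omega\rangle$ is the integral of the smooth density $-\theta(s)\,\tau(x)\cdot b_\omega\,ds\,dt$ over the compact set
$$
Q=[0,1]\times K\times\operatorname{supp}\theta .
$$

By (3), the map $(t,F):\mathbb R\times N\times\mathbb R^m\to\mathbb R\times N$ is a submersion. So $Q$ is covered by finitely many small charts $(t,z,u)$ in which $F(t,z,u)=z$, with $z$ a chart of $N$. Choose smooth cutoffs, compactly supported in these charts, with sum $1$ on $Q$.

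The value of $b_\omega$ at a point is linear in the value of $\omega$ at the image of that point under $F$. Write $\omega=\sum_I\omega_I\,dz_I$. By Fubini's theorem, each chart contributes to $\langle\tau,H\omega\rangle$ a term
$$
\sum_I\int\omega_I(z)\Big(\int_0^1\!\!\int g_I(t,z,u)\,du\,dt\Big)dz .
$$
Here $g_I$ is a linear combination of the components of $\tau(x(t,z,u))$, with $C_c^\infty$ coefficients that do not depend on $\tau$ or $\omega$.

The expression in parentheses is smooth in $z$ and supported in a fixed compact subset of the chart. For each $l$, its $C^l$ norm is at most a constant times that of $\tau$. Since $K$ was arbitrary, ${}^tH$ maps $\mathcal D(V_0^{r-1})$ continuously into $\mathcal D(V_0^r)$.

For $r=0$, choose $\tau\in\mathcal D(V_0^0)$ with ${}^td\,\tau=\int\tau=1$. The transpose of (2) gives ${}^tH(1)=\tau-{}^td\,{}^tH\tau$, which lies in $D_0$ by the case $r=1$. So $H$ is regular in every degree.

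### Step 5. The consequences

Identity (2) is preserved by transposition. By regularity, its transpose restricts to $D$. It is also preserved by the additive functors $\widetilde\otimes_\pi E$ and $\widetilde\otimes_{\mathrm i}E$. So each complex in the theorem has a continuous $h$ with $\delta h+h\delta=1$. This gives exactness, and composing with $\delta$ gives $\delta h\delta=\delta$.

Finally, let $e$ and $\gamma$ be the two components of $\delta$ and $h$ that go from and to the added term $\mathbb C$ (or $E$). The same identity says that $\gamma e=1$, and that $\delta h+h\delta=1-e\gamma$ on the unaugmented complex. Thus $e$ and $\gamma$ are inverse topological homotopy equivalences. ∎

**The case $N=\mathbb R^n$.** This is the only case of Step 4 needed to recover the theorems of [CSW], and here it reduces to one formula. Take $f(t,x)=(1-t)x$ and $\sigma(x,s)=x+s$, so that $F=(1-t)x+ts$. The substitution $z=F$, $u=x-s$ is global and preserves volume. Viewing $\tau$ as a multivector field, we get for $r\geq 1$
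$$
({}^tH\tau)(z)=\int_0^1\!\!\int_{\mathbb R^n}(1-t)^{r-1}\,\theta\big(z-(1-t)u\big)\;u\wedge\tau(z+tu)\,du\,dt .
$$
The integrand is smooth and compactly supported on $[0,1]\times\mathbb R^n\times\mathbb R^n$.

## 3. Agreement with the original definitions

The spaces in [CSW] are defined intrinsically. To compare them with ours, we use two basic facts about $(M,\mathcal O)=N^{(k)}$ from [CSW1, §§3–4]. In a chart, the derivations of $\mathcal O$ are freely generated by the $\partial_{x_i}$ and $\partial_{y_j}$. Convergence in $\mathcal O(M)$ means $C^\infty$ convergence of every coefficient in every chart.

**Forms.** An $r$-form is defined as an alternating $\mathcal O(M)$-multilinear map from derivations to $\mathcal O(M)$, with the topology of pointwise convergence. Evaluation on cut-off coordinate derivations identifies this space and its topology with $A^r$.

An $E$-valued form takes values in $\mathcal O(M)\widetilde\otimes_\pi E$ instead. For contractible $N$ the bundle $TN$ is trivial, so the derivations have a finite global basis. Evaluation on this basis gives $A^r\widetilde\otimes_\pi E$.

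**Densities.** Let $\mathrm{Diff}_{K,l}$ be the space of differential operators $P$ of order at most $l$, supported in the compact set $K$, from formal $r$-forms to smooth densities on $N$. Here each $y_j$ acts on densities by zero, and $\mathrm{Diff}_{K,l}$ has the topology of pointwise convergence. By definition [CSW2, §2], $\mathrm D_c^\infty(M;\Omega^r_{\mathcal O})$ consists of the functionals $\omega\mapsto\int P\omega$. It has the finest locally convex topology making the maps from all the $\mathrm{Diff}_{K,l}$ continuous.

The $(l+1)$-fold commutators of $P$ with the $y_j$ vanish. So $P$ kills all multiples of $y^\alpha$ with $|\alpha|=l+1$, and hence depends only on the weights $w\le l+r$. In weight $w$ it is an ordinary differential operator $P_w$, and integration by parts gives
$$
\int P\omega=\sum_{w\le l+r}\langle{}^tP_w1,\ \omega_w\rangle .
$$
Locally, the coefficients of $P_w$ are recovered from its values on finitely many cut-off monomial sections. So this formula defines a continuous map $\mathrm{Diff}_{K,l}\to D_r$.

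Conversely, an element $\tau\in\mathcal D(V^r_w)$ supported in $K$ comes from the operator $\omega\mapsto\tau\cdot\omega_w$. This operator lies in $\mathrm{Diff}_{K,w}$ and depends continuously on $\tau$. Hence $\mathrm D_c^\infty(M;\Omega^r_{\mathcal O})=D_r$, including the topology.

**Duals and signs.** The other two scalar complexes are defined in [CSW] by transposition, and the last three complexes in (1) by the displayed tensor products. The transposed differentials there carry signs that depend only on the degree. Multiplying a component of $\delta$ and the opposite component of $h$ by the same sign preserves $\delta h+h\delta=1$.

## 4. Two complements

Nothing in this section is used above. We show that weights exist on every formal manifold. This removes the assumption $M=N^{(k)}$, and it recovers the product theorem that our proof bypassed.

Let $(M,\mathcal O)$ be a connected formal manifold, so that it is paracompact, Hausdorff and locally isomorphic to $(\mathbb R^n)^{(k)}$. Let $\mathfrak m$ be the ideal of formal functions whose values all vanish. In a chart, $\mathfrak m=(y_1,\dots,y_k)$. Then $N=(M,\mathcal O/\mathfrak m)$ is a manifold, and $W=\mathfrak m/\mathfrak m^2$ is the sheaf of sections of a complex vector bundle on $N$. The following argument is modelled on Koszul's for supermanifolds [K].

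**Lemma 2.** *As sheaves of algebras, $\mathcal O\cong\prod_{w\ge0}\operatorname{Sym}^wW$.*

*Proof.* Glue the Euler fields of the charts by a partition of unity [CSW1, Prop. 2.3]. The resulting derivation $X$ satisfies $(X-w)\mathfrak m^w\subset\mathfrak m^{w+1}$, because each Euler field does. So $\prod_{w<l}(X-w)$ kills $\mathcal O/\mathfrak m^l$, which is therefore the direct sum of its eigensheaves. The $w$-eigensheaf lies in $\mathfrak m^w/\mathfrak m^l$ and maps isomorphically onto $\mathfrak m^w/\mathfrak m^{w+1}=\operatorname{Sym}^wW$. Eigenvalues add under multiplication, and the decompositions are compatible as $l$ varies. Now use $\mathcal O=\varprojlim\mathcal O/\mathfrak m^l$. ∎

If $N$ is contractible, then $W$ is trivial and $M\cong N^{(k)}$. This proves:

**Corollary 3.** *Theorem 1 holds on every formal manifold whose underlying space is contractible.*

**Proposition 4** ([CSW, Theorem 1.1]). *For any formal manifolds $M_1,M_2$, each of the four unaugmented complexes of $M_1\times M_2$ is both the quasi-completed and the completed tensor product of those of $M_1$ and $M_2$. The tensor product is projective for $A$ and $D'$, and inductive for $A'$ and $D$.*

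*Proof.* By Lemma 2, every formal manifold has an atlas with transitions $x'=x'(x)$, $y'=G(x)y$. These preserve weight. So the bundles $V^r_w$ are globally defined on each component, and the scalar identifications of Section 3 apply unchanged. Let $\lambda$ run over the pairs (component, weight). Strong duality exchanges products and direct sums, so the four spaces in degree $r$ are
$$
\prod_\lambda\Gamma(V^r_\lambda),\qquad \bigoplus_\lambda\Gamma(V^r_\lambda)',\qquad
\bigoplus_\lambda\mathcal D(V^r_\lambda),\qquad \prod_\lambda\mathcal D(V^r_\lambda)'.
$$
In product charts, the wedge product identifies the bundle $V^r_w$ of $M_1\times M_2$ with the finite sum of the bundles $V^{r_1}_{w_1}\boxtimes V^{r_2}_{w_2}$, where $r_1+r_2=r$ and $w_1+w_2=w$.

The classical kernel theorems for ordinary manifolds [S, G] say that
$$
S(V_1)\,\widetilde\otimes\,S(V_2)=S(V_1\boxtimes V_2),
$$
with $\otimes_\pi$ for $S=\Gamma,\mathcal D'$ and with $\otimes_{\mathrm i}$ for $S=\Gamma',\mathcal D$. They pass from trivial line bundles to all bundles, since every bundle on a connected manifold is a summand of a trivial one.

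It remains to assemble these identities over $\lambda$. The functor $\widetilde\otimes_{\mathrm i}$ commutes with direct sums, by its universal property for separately continuous bilinear maps into quasi-complete spaces. The resulting sums are complete, so they are also the completed tensor products. The functor $\widehat\otimes_\pi$ commutes with products [G, Ch. I, §1]. In that case the quasi-completion contains every factor of the product, by the kernel theorems. It is therefore the whole product, because each element is the limit of the bounded net of its finite truncations.

The identifications commute with the differentials on decomposable tensors, by the Leibniz rule and its transposes. For the transposes one uses the usual sign
$$
\langle\eta_1\otimes\eta_2,\ v_1\otimes v_2\rangle=(-1)^{r_1r_2}\langle\eta_1,v_1\rangle\langle\eta_2,v_2\rangle .
$$
By density, they commute with the differentials everywhere. ∎
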